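\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
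\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Characteristic classes of Fulton--MacPherson compactifications]{Equivariant characteristic classes of Fulton--MacPherson compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X[n]$ be the Fulton--MacPherson compactification of the configuration space of $n$ points on a smooth variety $X$ of arbitrary dimension. We compute the direct images on $X^n$ of all $\Sigma_n$-equivariant characteristic classes of $X[n]$, allowing logarithmic forms, coefficients and descendants. The generating series is the exponential of a class supported on the small diagonals, and this class is the solution of a single explicit plethystic equation. The formula determines the equivariant Hirzebruch classes, elliptic genera and Chern numbers of $X[n]$ and of its weighted variants. It also gives the $\Sigma_n$-character of the log canonical ring of $\Mbar_{0,n+1}$.
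\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maxim and Sch\"urmann \cite{MS} computed the equivariant Todd, Chern and Hirzebruch classes of the powers $X^n$ of a variety. They proposed the same problem for the Fulton--MacPherson compactifications, and for similar compactifications, of the configuration spaces of a smooth variety of any dimension. We solve this problem here, for those three classes and also for every other characteristic class of the cotangent bundle. The other classes are not additive over stratifications, so the motivic methods used for Hodge numbers do not apply to them.

\subsection{Equivariant characteristic classes}\label{ss:classes}
Varieties are complex and quasi-projective, and $K(-)$, $K^G(-)$ denote Grothendieck rings of (equivariant) vector bundles. Fix a smooth connected variety $X$ of dimension $d\geq 1$ and an integer $k\geq 1$. Let
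$$\pi_n:X[n]\longrightarrow X^n$$
be the blow-up of the product of the ideals of the diagonals $\Delta_I=\{x_i=x_j\text{ for } i,j\in I\}$ with $|I|>k$. For $k=1$ this is the space of Fulton and MacPherson \cite{FM}. For $k>1$ it is the weighted variant \cite{Li,Ro} in which up to $k$ points may coincide. The variety $X[n]$ is smooth and carries an action of the symmetric group $\Sigma_n$. It has a simple normal crossing boundary $D=\sum_{|I|>k}D_I$, and descendant line bundles $\bL_i=\cO(\sum_{I\ni i}D_I)$.

Fix variables $q=(q_1,\dots,q_N)$. We call a series \emph{admissible} if it has the form
$$\varphi(s)=(-s)^m\prod_j(1-y_js^{a_j})^{\epsilon_j},\qquad m\in\bZ,\quad a_j,\epsilon_j\in\{1,-1\},$$
where the $y_j$ are nonconstant monomials in $q$, finitely many of each degree. Such a series defines a multiplicative operation on equivariant $K$-theory,
$$\varphi(F)=\big((-1)^{\rk F}\det F\big)^m\prod_j\lambda_{-y_j}(F^{a_j})^{\epsilon_j},\qquad F^{1}=F,\quad F^{-1}=F^\vee .$$
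Let $\varphi,\theta$ be admissible, and let $\tau(s)=\sum_a\tau_as^a$ be a Laurent polynomial with coefficients in $K(X)[q]$. We study the classes
\begin{equation}\label{eq:F}
\cF_n=\varphi\big(\Omega_{X[n]}\big)\cdot\theta\big(\Omega_{X[n]}(\log D)\big)\cdot\bigotimes_{i=1}^n\tau(\bL_i)\ \in\ K^{\Sigma_n}(X[n])[[q]].
\end{equation}
In the last factor the $\tau_a$ are represented by graded vector bundles and pulled back by the $i$-th projection, and $\Sigma_n$ permutes the factors with Koszul signs. For $\theta=\tau=1$, the main examples are:
\begin{enumerate}
\item $\varphi=1-ys$, which gives the Hirzebruch class;
\item $\varphi=\prod_{j\geq1}\frac{(1-yp^{j-1}s)(1-y^{-1}p^js^{-1})}{(1-p^js)(1-p^js^{-1})}$, in the variables $y$ and $p/y$, which gives the two-variable elliptic genus up to a power of $y$;
\item $\varphi=\prod_{j=1}^N(1-q_js)$ with $N$ arbitrary, which gives all polynomials in the Chern classes of the eigenbundles of $\Omega_{X[n]}$ on the fixed loci (Lemma \ref{lem:span}).
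\end{enumerate}

Write $H_*$ for even Borel--Moore homology with complex coefficients. Following \cite{MS}, we collect the Lefschetz--Riemann--Roch transformations $td_*(-;\sigma)$ of \cite{BFQ} into
$$td_*^{\Sigma_n}:K^{\Sigma_n}(X^n)\longrightarrow H_*^{\Sigma_n}(X^n):=\Big(\bigoplus_{\sigma\in\Sigma_n}H_*\big((X^n)^\sigma\big)\Big)^{\Sigma_n}.$$
Cross product followed by induction makes $\mathbb H^\Sigma_*(X)=\prod_{n\geq0}H_*^{\Sigma_n}(X^n)\,t^n$ a commutative ring. For a partition $\mu$ of $n$ we define a \emph{creation operator}
$$\fa_\mu:H_*(X)\longrightarrow H_*^{\Sigma_n}(X^n).$$
If $\sigma$ has cycle type $\mu$, the $\sigma$-component of $\fa_\mu(\alpha)$ is the image of $\alpha$ under the small diagonal $X\to(X^n)^\sigma$, multiplied by the order of the centralizer of $\sigma$. All other components are zero. For $\mu=(r)$ this is the operator $\fa_r$ of \cite{MS}. Finally, the homological Adams operation $\Psi_r$ multiplies $H_{2i}$ by $r^{-i}$ and sends $q_j$ to $q_j^r$.

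\subsection{Generating series formulae}\label{ss:gen}
Introduce a variable $z$ and put
$$E=\sum_{i=0}^d(-z)^i[\Omega^i_X],\qquad \Phi=\varphi(z\Omega_X)\,\theta(z\Omega_X).$$
Let $p_1,p_2,\dots$ be the power sum symmetric functions. The word \emph{degree} will refer to the grading $\deg p_j=j$. The Adams operations $\psi_r$ of $K(X)$ extend by $z\mapsto z^r$, $q_j\mapsto q_j^r$, $p_j\mapsto p_{rj}$. Let
$$\cR\subset\cL\subset\cQ$$
be the rings of formal power series in the $q_j$ and the $p_j$ whose coefficients lie, respectively, in
$$K(X)_\bQ,\qquad K(X)_\bQ[z^{\pm1}],\qquad K(X)_\bQ[z^{\pm1}]\big[\psi_r(E)^{-1}:r\geq1\big].$$
For $f\in\cQ$ with no term of degree $0$, set $\Exp(f)=\exp\sum_{r\geq1}\psi_r(f)/r$.

The series $\Phi$ is a unit of $\cL$. The extreme coefficients of $\psi_r(E)$ are units, so every $f\in\cQ$ has Laurent expansions $\sum_af_{0,a}z^a$ at $z=0$ and $\sum_af_{\infty,a}z^a$ at $z=\infty$. Either expansion determines $f$. Write $\varphi(s)=\sum_b\varphi_bs^b$, and put $\varphi_{\leq a}=\sum_{b\leq a}\varphi_b$ and $\varphi_{>a}=\sum_{b>a}\varphi_b$. Define
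\begin{equation}\label{eq:Pi}
\Pi_\varphi(f)=\frac1{\varphi(1)}\sum_{a\in\bZ}\big(\varphi_{>a}\,f_{0,a}+\varphi_{\leq a}\,f_{\infty,a}\big)\,z^a .
\end{equation}
A given monomial in the $q_j$ and $p_j$ occurs in only finitely many terms of this sum. Hence $\Pi_\varphi$ is a projection of $\cQ$ onto $\cL$.

Our main result is the following.

\begin{thm}\label{thm:main}
There is a unique $W\in\cL$ which agrees with $\Phi\,\tau(z)\,p_1$ in degrees $\leq k$ and satisfies
\begin{equation}\label{eq:master}
\Pi_\varphi\left(\frac E\Phi\,\Exp\Big(\frac WE\Big)\right)=0\qquad\text{in all degrees }>k.
\end{equation}
Write $W|_{z=1}=\sum_\mu w_\mu p_\mu$ with $w_\mu\in K(X)_\bQ[[q]]$. Then in $\mathbb H^\Sigma_*(X)[[q]]$ we have
\begin{equation}\label{eq:main}
\sum_{n\geq0}td_*^{\Sigma_n}(\pi_{n*}\cF_n)\,t^n=\exp\left(\sum_{r\geq1}\sum_\mu\fa_{r\mu}\big(\Psi_r\,td_*(w_\mu)\big)\,\frac{t^{r|\mu|}}r\right),
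\end{equation}
where $r\mu=(r\mu_1,r\mu_2,\dots)$.
\end{thm}

The theorem is deduced from an identity in equivariant $K$-theory with integer coefficients, Theorem \ref{thm:K}. For $k=1$, the conditions on $W$ say that $W$ is the preimage of $\tau(z)p_1$ under the operator
$$W\longmapsto\Pi_\varphi\Big(\frac E\Phi\big(\Exp(W/E)-1\big)\Big).$$

For logarithmic classes, twisted by any power of the canonical bundle, the inversion takes place in only $d$ unknowns.

\begin{thm}\label{thm:finite}
Let $k=1$ and $\varphi=(-s)^m$, and let $\theta$ and $\tau$ be arbitrary. There is a unique $u=u_0+u_1z+\dots+u_{d-1}z^{d-1}$, with $u_i\in\cR$ having no term of degree $0$, such that
$$G:=\Pi_\varphi\left(\Big(\frac E\Phi+\tau(z)p_1\Big)\Exp\Big(-\frac uE\Big)\right)$$
is divisible by $E$ in $\cL$. The series $W$ is given by $\Exp(W/E)=(\Phi G/E)\Exp(u/E)$.
\end{thm}

For a product of $N$ exterior algebras of $\Omega_{X[n]}$ one needs $d+N$ unknowns, see Remark \ref{rem:finite}.

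\subsection{Applications}
Let $T_{-y*}$ be the un-normalized Hirzebruch class, and $T^{\Sigma_n}_{-y*}$ its equivariant version from \cite{MS}. On a smooth variety these are $td_*$ and $td_*^{\Sigma_n}$ applied to $\lambda_{-y}\Omega$. In this case the variable $z$ drops out of \eqref{eq:master}.

\begin{cor}\label{cor:hirz}
Let $v=\sum_\mu v_\mu(y)p_\mu$, with $v_\mu\in\bQ[y]$, be the unique series which agrees with $p_1$ in degrees $\leq k$ and satisfies $\Exp(y^dv)=y^{d+1}\Exp(v)$ in degrees $>k$. Then
$$\sum_{n\geq0}\pi_{n*}T^{\Sigma_n}_{-y*}(X[n])\,t^n=\exp\left(\sum_{r\geq1}\sum_\mu v_\mu(y^r)\,\fa_{r\mu}\big(\Psi_rT_{-y*}(X)\big)\,\frac{t^{r|\mu|}}r\right).$$
\end{cor}

We identify virtual representations of $\Sigma_n$ with symmetric functions by the Frobenius characteristic.

\begin{cor}\label{cor:proj}
If $X$ is projective, then
$$\sum_{n\geq0}\chi\big(X[n],\cF_n\big)=\Exp\Big(\sum_\mu\chi(X,w_\mu)\,p_\mu\Big).$$
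This determines every Chern number of a fixed locus $X[n]^\sigma$, formed from the eigenbundles of $\Omega_{X[n]}$, as a universal polynomial in the Chern numbers of $X$.
\end{cor}

The same equation computes the equivariant characteristic numbers of the fibre of $\pi_n$ over a point of the small diagonal, see \eqref{eq:fibre}. For $k=1$ this fibre is the space $T_{d,n}$ of \cite{CGK}, and $T_{1,n}=\Mbar_{0,n+1}$. Here is an instance. Let $\kappa$ be the log canonical bundle of $\Mbar_{0,n+1}$, and define $\ell_a(u)$ by
$$\Exp\Big(-\frac{uz}{1-z}\Big)=1-\sum_{a\geq1}\ell_a(u)z^a .$$

\begin{cor}\label{cor:M0n}
Let $m\geq2$, and let $u=p_1+\cdots$ be the solution of $\ell_{m-1}(u)\Exp(-u)=p_1$. Then
$$p_1+\sum_{n\geq2}H^0\big(\Mbar_{0,n+1},\kappa^{m}\big)\otimes\sgn^{m}=\ell_m(u).$$
In particular, $H^0(\Mbar_{0,n+1},\kappa^2)$ is the permutation representation of $\Sigma_n$ on the set of trees with vertices $1,\dots,n$.
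\end{cor}

\begin{rem}
One can push \eqref{eq:main} down to the symmetric products. This replaces $\fa_\mu$ by $p_\mu$ times the direct image along the diagonal $X\to X^{(|\mu|)}$. Twisting by representations of $\Sigma_n$ then works as in \cite{MS}. For instance, setting all $p_j=1$ after pushing down Corollary \ref{cor:hirz} gives the direct images of the Hirzebruch classes of the singular varieties $X[n]/\Sigma_n$.
\end{rem}

We end the introduction with the relation to earlier work. The Hodge numbers of $X[n]$ were computed by Fulton--MacPherson \cite{FM} and Manin \cite{Ma}, and equivariantly by Getzler \cite{Ge}. Corollary \ref{cor:hirz} lifts the $\chi_y$-specialization of Getzler's formula to classes, and \eqref{eq:master} generalizes his plethystic inversion.

Beyond Hodge numbers, the results known to us mostly concern $d=1$. For $d=1$ and $\varphi=\theta=1$, Theorem \ref{thm:finite} is in substance Givental's description of the permutation-equivariant quantum $K$-theory of a point, and he has also studied its twisted versions \cite{Gi}. Ellis-Bloor \cite{EB1,EB2} gave recursions for the non-equivariant cobordism class of $\Mbar_{0,n}$. Euler characteristics of line bundles on $\Mbar_{0,n}$ are treated in \cite{LLPP}. In arbitrary dimension, Nesterov \cite{Ne} obtained string, dilaton and wall-crossing relations for the cohomological descendant integrals on $X[n]$. We know of no earlier formula for the Chern numbers of $X[n]$ with $d\geq2$, even without the group action.

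Several ideas in the proof come from elsewhere. That factorization leads to a plethystic exponential, and that one should then study the limits $z\to0,\infty$, is the method of Okounkov \cite{Ok}. Inclusion--exclusion over set partitions was used to localize integrals on the small diagonal by J.~Li \cite{JLi} and Rennemo \cite{Re}. The scaling action is the graph space argument of genus zero Gromov--Witten theory, used also in \cite{EB2,Ne}. What we add is a realization of the cumulants by complexes that commute with base change, which gives the result for classes on an arbitrary $X$, and the projection $\Pi_\varphi$, which treats all multiplicative classes at once.

The method needs $X$ to be smooth, and it needs the maps that forget points. It does not apply to Hilbert schemes, which have no such maps. In particular, it does not decide the conjecture of Wang and Zhou \cite{WZ} on tautological sheaves in dimension at least three.

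\section{Compactified configuration spaces}\label{sec:FM}

This section collects the geometric facts that we need. We work in families, so that $X$ can later be compared with its tangent spaces.

\subsection{Families and forgetful maps}
A \emph{family} is a smooth morphism $\cX\to B$ of relative dimension $d$ between smooth varieties. Products and differential forms are taken relative to $B$. For a nonempty finite set $S$, let $\pi_S:\cX[S]\to\cX^S$ be the blow-up of the product of the ideals of the $\Delta_I$ with $I\subset S$ and $|I|>k$.

These diagonals form a building set. By \cite[Theorems 1.2 and 1.3]{Li}, the space $\cX[S]$ is therefore obtained by blowing up their transforms in the order of decreasing $|I|$. It is smooth, and it has a simple normal crossing boundary $D=\sum D_I$, where $D_I$ is the divisor coming from $\Delta_I$. The ideal of $\Delta_J$ vanishes to order one along $D_I$ if $J\subset I$, and to order zero otherwise. Thus
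\begin{equation}\label{eq:preimage}
\pi_S^{-1}(\Delta_J)=\sum_{I\supset J}D_I\qquad(|J|>k).
\end{equation}
\'Etale locally the arrangement of diagonals is the product of $B$ with an arrangement of linear subspaces. Hence $\cX[S]$ and its boundary strata are smooth over $B$, and their formation commutes with base change.

\begin{lem}\label{lem:forget}
\begin{enumerate}
\item[(a)] For $\emptyset\neq I\subset S$, the projection $\cX^S\to\cX^I$ lifts to $\rho_I:\cX[S]\to\cX[I]$, and $\rho_I^*D_J=\sum_{J'\cap I=J}D_{J'}$.
\item[(b)] For a set partition $P$ of $S$, the map $\cX[S]\to\cX[P]:=\prod_{I\in P}\cX[I]$ is proper and birational. Over the open set where points from different blocks are distinct, it is an isomorphism which identifies the boundary divisors.
\end{enumerate}
\end{lem}

\begin{proof}
The lift exists by \eqref{eq:preimage} and the universal property of blowing up. Comparing \eqref{eq:preimage} on the two spaces gives $\sum_{J\subset J''\subset I}\rho_I^*D_{J''}=\sum_{J'\supset J}D_{J'}$, and (a) follows by descending induction on $J$. The open set in (b) meets no diagonal $\Delta_J$ unless $J$ lies in a single block, which proves (b).
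\end{proof}

\subsection{The affine space}
Let $V=\bC^d$. Let $\Gm$ act on $V$ by scaling, so that linear functions have weight one, and let $z$ be the character of weight one. We write $\Omega$ for the representation $V^*$ of $GL_d$ with trivial action of $\Gm$. The cotangent space of $V$ at $0$ is then $z\Omega$.

\begin{lem}\label{lem:affine}
Let $n>k$. There are a smooth projective $GL_d\times\Sigma_n$-variety $T_n$, with normal crossing boundary $\partial T_n$, and an equivariant line bundle $\bL$ on $T_n$, both with trivial action of $\Gm$, such that
$$V[n]=\operatorname{Spec}_{T_n}\Sym(z\Omega\oplus z\bL).$$
The bundle $\bL$ is an equivariant quotient of the trivial bundle $\Omega^{\oplus n}$. On the zero section $T_n$, the bundles $z\bL_i$ have weight zero, and
$$\Omega_{V[n]}\big|_{T_n}=z\Omega+z\bL+\Omega_{T_n},\qquad\Omega_{V[n]}(\log D)\big|_{T_n}=z\Omega+1+\Omega_{T_n}(\log\partial T_n)$$
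in equivariant $K$-theory.
\end{lem}

\begin{proof}
Write $V^n=V\times V^n_0$, where $V_0^n$ consists of the $n$-tuples with sum zero. Then $\Delta_I=V\times\Delta_{I,0}$ for a linear subspace $\Delta_{I,0}\subset V_0^n$, and the small diagonal is $V\times\{0\}$. Blowing up the small diagonal gives $V$ times the total space of $\cO(-1)$ over $\bP(V_0^n)$. Up to an invertible factor, the ideal of any other $\Delta_I$ becomes the pullback of the ideal of $\bP(\Delta_{I,0})$.

Let $T_n$ be the blow-up of $\bP(V_0^n)$ along the product of these ideals, and let $\bL$ be the pullback of $\cO(1)$. Blowing up commutes with flat base change, so $V[n]$ has the stated form. The divisor $D_{\{1,\dots,n\}}$ is $V\times T_n$, and its conormal bundle is $z\bL$. The other $D_I$ are pulled back from $T_n$ and define $\partial T_n$. The remaining assertions follow.
\end{proof}

For $k=1$ we have $T_n=T_{d,n}$. For $k=d=1$ this is Kapranov's construction \cite{Ka} of $\Mbar_{0,n+1}$ with its usual boundary.

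\section{Generating series and cumulant complexes}\label{sec:cum}

In this section we show that $\sum_n\pi_{n*}\cF_n$ is the symmetric algebra of a class supported on the small diagonals, and that this class can be computed on the affine space.

\subsection{Systems of cumulants}
From now on a family $\cX\to B$ comes with finitely many graded vector bundles on $\cX$, representing the coefficients of $\tau$. A \emph{complex} means a collection of bounded complexes of vector bundles indexed by the monomials in $q$. Duals are taken for each monomial separately.

A \emph{system} $\cF$ assigns a complex $\cF_S$ on $\cX[S]$ to each family and each nonempty finite set $S$, functorially for bijections of finite sets and for base change of families. If a linear algebraic group $\Gamma$ acts on the family and on its bundles, then $\cF_S$ is $\Gamma\times\Sigma_S$-equivariant. For a set partition $P$ of $S$, put
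$$\cF_P=\bigotimes_{I\in P}\rho_I^*\cF_I .$$
We write $P\leq Q$ if $P$ refines $Q$, and $\hat1$ for the partition with one block.

\begin{df}
A system $\cK$ is a \emph{system of cumulants} for $\cF$ if
\begin{enumerate}
\item[(i)] $\cK_S$ is acyclic away from the preimage of the small diagonal $\Delta_S$;
\item[(ii)] $[\cF_S]=\big[\bigoplus_P\cK_P\big]$ in $K^{\Gamma\times\Sigma_S}(\cX[S])[[q]]$, for every $\Gamma$ as above.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:bar}
Let $y$ be a nonconstant monomial, and let $\Omega_S$ be either $\Omega_{\cX[S]}$ or $\Omega_{\cX[S]}(\log D)$. Then each of the following has a system of cumulants:
$$\Sym(y\Omega_S),\qquad\Sym(y\Omega_S[1]),\qquad(\det\Omega_S)\big[d|S|\big],\qquad\bigotimes_{i\in S}\tau(\bL_i)\ \text{ for a polynomial }\tau .$$
\end{lem}

\begin{proof}
Let $\cF$ be one of these systems. For $P\leq Q$ we have a forgetful map $\cX[Q]\to\cX[P]$. Forms and logarithmic forms pull back along it, and by Lemma \ref{lem:forget}(a) the pullback of $\bL_i$ is canonically a subsheaf of $\bL_i$. This gives natural maps $\cF_P\to\cF_Q$ which are compatible with composition. Define
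$$\cK_S=\bigoplus_{r\geq0}\ \bigoplus_{P_0<\dots<P_r=\hat1}\cF_{P_0}[r].$$
The differential is the alternating sum of the maps which delete $P_i$, for $0\leq i<r$. Let $C$ be the poset of partitions different from $\hat1$. Then $\cK_S$ is the cone of the natural map $\operatorname{hocolim}_{P\in C}\cF_P\to\cF_{\hat1}$.

To prove (i), take a point of $\cX^S$ outside the small diagonal, and let $Q\in C$ record which of its coordinates are equal. By Lemma \ref{lem:forget}(b), all maps $\cF_{P\wedge Q}\to\cF_P$ are isomorphisms over a neighbourhood of this point. The map $P\mapsto P\wedge Q$ from $C$ to $\{R:R\leq Q\}$ is right adjoint to the inclusion, so it is homotopy cofinal. Over this neighbourhood we obtain
$$\operatorname*{hocolim}_{P\in C}\cF_P\ \simeq\ \operatorname*{hocolim}_{P\in C}\cF_{P\wedge Q}\ \simeq\ \operatorname*{hocolim}_{R\leq Q}\cF_R\ \simeq\ \cF_Q\ \simeq\ \cF_{\hat1},$$
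compatibly with the maps to $\cF_{\hat1}$.

To prove (ii), we may forget the differentials. Let $M(P)$ be the graded vector space with basis the chains $P=P_0<\dots<P_r=\hat1$, such a chain being placed in degree $-r$. Then
$$\bigoplus_Q\cK_Q=\bigoplus_P\cF_P\otimes M'(P),\qquad M'(P)=\bigoplus_{Q\geq P}\ \bigotimes_{I\in Q}M(P|_I).$$
Suppose $g\in\Sigma_S$ fixes $P$ and $Q$. Its supertrace on the summand indexed by $Q$ is a product over the $g$-orbits of blocks of $Q$. An orbit of length $r$ through $I$ contributes the supertrace of $g^r$ on $M(P|_I)$. By P.~Hall's theorem, this is the M\"obius number of the $g^r$-fixed part of the interval $[P|_I,\hat1]$. The $g$-fixed part of $[P,Q]$ is the product of these posets. So the supertrace equals $\mu_g(P,Q)$, where $\mu_g$ is the M\"obius function of the poset of $g$-fixed partitions. The sum of $\mu_g(P,Q)$ over $Q\geq P$ vanishes unless $P=\hat1$. Thus $M'(P)$ is zero as a virtual representation of the stabilizer of $P$ when $P\neq\hat1$, while $M'(\hat1)$ is the trivial representation.
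\end{proof}

\begin{lem}\label{lem:closed}
The systems that have cumulants are closed under duals and tensor products. In particular, \eqref{eq:F} is the class of a system that has cumulants.
\end{lem}

\begin{proof}
If $\cK$ serves for $\cF$, then $\cK^\vee$ serves for $\cF^\vee$. If moreover $\cK'$ serves for $\cF'$, we imitate the formula of Leonov and Shiryaev \cite{LS} and put
$$\cK''_S=\bigoplus_{P\vee Q=\hat1}\cK_P\otimes\cK'_Q .$$
The complex $\cK_P$ is acyclic away from the preimage of $\Delta_P=\bigcap_{I\in P}\Delta_I$, and $\Delta_P\cap\Delta_Q=\Delta_{P\vee Q}$. This gives (i). Grouping the pairs $(P,Q)$ according to $R=P\vee Q$ gives $\bigoplus_{P,Q}\cK_P\otimes\cK'_Q=\bigoplus_R\cK''_R$, which is (ii).

Write $\tau(s)=s^{-a}\tau'(s)$ with $a\geq0$ and $\tau'$ a polynomial. Then \eqref{eq:F} is a tensor product of systems from Lemma \ref{lem:bar} and their duals. Only finitely many factors contribute to a given monomial in $q$.
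\end{proof}

\subsection{The exponential formula}
Fix such a system $\cK$ for \eqref{eq:F}, and let $\Delta:\cX\to\cX^n$ be the small diagonal. The sheaves $R^i\pi_{n*}\cK_n$ are supported on $\Delta(\cX)$. By d\'evissage \cite{Th}, $\Delta_*$ identifies $K^{\Gamma\times\Sigma_n}(\cX)$ with the Grothendieck group of equivariant coherent sheaves having this support. So the equation
\begin{equation}\label{eq:Wn}
[R\pi_{n*}\cK_n]=\Delta_*W_n(\cX),
\end{equation}
read in that group, defines a class $W_n(\cX)\in\big(K^\Gamma(\cX)\otimes R(\Sigma_n)\big)[[q]]$. The spaces $\cX$, $\cX^n$ and $\cX[n]$ are flat over $B$. Hence $R\pi_{n*}$ and $\Delta_*$ commute with derived base change, and $W_n(\cX)$ \emph{commutes with base change of families}.

Now let $B$ be a point and write $\cX=X$. Given bounded equivariant complexes $\cG_S$ of coherent sheaves on $X^S$, for all $S\neq\emptyset$, define
$$\Sym(\cG)_S=\bigoplus_P\ \boxtimes_{I\in P}\,\cG_I .$$
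The class of $\Sym(\cG)$ lies in $\prod_nK^{\Gamma\times\Sigma_n}(X^n)$, which is a ring under external product followed by induction. By the K\"unneth formula, this class is unchanged when $\cG$ is replaced by its cohomology. A short exact sequence $0\to\cG'\to\cG\to\cG''\to0$ filters $\Sym(\cG)$, with associated graded $\Sym(\cG')\Sym(\cG'')$. It follows that $\Sym$ depends only on the classes $[\cG_n]$ and takes sums to products.

\begin{prop}\label{prop:exp}
We have $\sum_{n\geq0}\pi_{n*}\cF_n=\Sym\big(\sum_{n\geq1}\Delta_*W_n(X)\big)$.
\end{prop}

\begin{proof}
The map $X[S]\to X[P]$ is a proper birational morphism of smooth varieties, so the derived direct image of the structure sheaf is the structure sheaf. The projection and K\"unneth formulae give $R\pi_{S*}\cK_P=\boxtimes_{I\in P}R\pi_{I*}\cK_I$. Now sum over $P$ and use (ii) and \eqref{eq:Wn}.
\end{proof}

\subsection{Reduction to the affine space}\label{ss:univ}
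Let $r_1,\dots,r_l$ be the ranks of the vector bundles used to represent $\tau$, and put $H=GL_d\times\prod_jGL_{r_j}$. The frames of $TX$ and of these bundles form a principal $H$-bundle $\mathrm{Fr}\to X$. Taking associated bundles gives a homomorphism of $\lambda$-rings
$$\alpha:R(H)\longrightarrow K(X),\qquad\alpha(\Omega)=\Omega_X .$$
Equip $V=\bC^d$ with the trivial bundles given by the standard representations of the $GL_{r_j}$, and let $\Gm$ act with weight $a$ on those which belong to $\tau_a$. With $\Gamma=H\times\Gm$, restriction to the origin lets us regard $W_n(V)$ as an element of $\big(R(H)[z^{\pm1}]\otimes R(\Sigma_n)\big)[[q]]$.

\begin{prop}\label{prop:univ}
We have $W_n(X)=\alpha\big(W_n(V)|_{z=1}\big)$.
\end{prop}

\begin{proof}
Let $\cX\to X\times X\times\mathbb A^1$ be the deformation to the normal cone of the diagonal. The first and third projections make $\cX$ a family over $B=X\times\mathbb A^1$, and the diagonal gives a section $e:B\to\cX$. Pull back the bundles representing $\tau$ by the second projection.

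Over $X\times\{1\}$ this family is the base change of $X\to\mathrm{pt}$. So $e^*W_n(\cX)$ restricts there to $W_n(X)$. Over $X\times\{0\}$ the family is $TX\to X$ with its zero section, and the bundles come from the base. The $H$-equivariant family $\mathrm{Fr}\times V\to\mathrm{Fr}$ is a base change both of $TX\to X$ and of $V\to\mathrm{pt}$. So $e^*W_n(\cX)$ restricts on $X\times\{0\}$ to $\alpha(W_n(V)|_{z=1})$. The two restrictions agree by homotopy invariance.
\end{proof}

\section{The equation for the affine space}\label{sec:local}

We now determine $W(V)=\sum_{n\geq1}W_n(V)$. In this section the objects $E$, $\Phi$, $\cL$, $\cQ$ and $\Pi_\varphi$ of Section \ref{ss:gen} are formed with $R(H)$ and $\Omega$ in place of $K(X)$ and $\Omega_X$.

The cohomology of an equivariant coherent sheaf on $V[n]$ is a finitely generated module over $\bC[V^n]$. So it has a character which is a Laurent series in $z$. Put
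$$Z=\sum_{n\geq0}\chi\big(V[n],\cF_n\big).$$
The character of $\bC[V]$ is $1/E$, and the Frobenius characteristic takes $\Sym$ to $\Exp$ (see \cite[Ch.~I, Appendix A]{Mc} and \cite{Ge}). Proposition \ref{prop:exp} therefore shows that $Z$ is the expansion at $z=0$ of $\Exp(W(V)/E)\in\cQ$. Let $Y^{(n)}\in\cQ$ be the part of degree $n$ of
$$\frac E\Phi\,\Exp\Big(\frac{W(V)}E\Big).$$

Let $n>k$. By Lemma \ref{lem:affine} and our choice of weights on the $\tau_a$,
\begin{equation}\label{eq:restr}
\cF_n|_{T_n}=\Phi\cdot\varphi(z\bL)\cdot\cG_n,\qquad
\cG_n=\theta(1)\,\varphi(\Omega_{T_n})\,\theta\big(\Omega_{T_n}(\log\partial T_n)\big)\bigotimes_i\tau\big(z\bL_i|_{T_n}\big).
\end{equation}
The class $\cG_n$ has weight zero for $\Gm$. Hence $J_a=\chi(T_n,\cG_n\otimes\bL^a)$ does not involve $z$, for any $a\in\bZ$.

\begin{prop}\label{prop:expansions}
For $n>k$ and all $a\in\bZ$ we have
$$Y^{(n)}_{0,a}=\varphi_{\leq a}\,J_a,\qquad Y^{(n)}_{\infty,a}=-\varphi_{>a}\,J_a .$$
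\end{prop}

\begin{proof}
The space $V[n]$ is a vector bundle over $T_n$, so in equivariant $K$-theory $\cF_n$ is the pullback of \eqref{eq:restr}. Pushing forward to $T_n$ gives
$$\chi\big(V[n],\cF_n\big)=\frac\Phi E\sum_b\varphi_b\sum_{a\geq b}J_az^a .$$
This is the first formula.

For the second, consider the Koszul complex of the surjection $\Omega^{\oplus n}\to\bL$. It shows that $\sum_i(-1)^i\Lambda^i(\Omega^{\oplus n})\otimes J_{a-i}=0$ for all $a$. In other words, $\lambda_{-z}(\Omega^{\oplus n})$ annihilates $\sum_{a\in\bZ}J_az^a$. Take the trace of a permutation $\sigma$ of cycle type $\mu$. The trace on $\lambda_{-z}(\Omega^{\oplus n})$ is $E_\mu=\prod_i\psi_{\mu_i}(E)$, so for each $b$
$$E_\mu\sum_{a\geq b}\tr(\sigma|J_a)\,z^a=-E_\mu\sum_{a<b}\tr(\sigma|J_a)\,z^a .$$
The exponents of $z$ are bounded below on the left and above on the right, so both sides are Laurent polynomials. Hence $\sum_{a\geq b}J_az^a$ and $-\sum_{a<b}J_az^a$ are the expansions at $0$ and at $\infty$ of one element of $\cQ$. Multiply by $\varphi_b$ and sum over $b$. The resulting element of $\cQ$ has the same expansion at $0$ as $Y^{(n)}$, so it equals $Y^{(n)}$. Its expansion at $\infty$ is the second formula.
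\end{proof}

\begin{cor}\label{cor:local}
The series $W(V)$ agrees with $\Phi\,\tau(z)\,p_1$ in degrees $\leq k$ and satisfies \eqref{eq:master}.
\end{cor}

\begin{proof}
For $n\leq k$ we have $V[n]=V^n$ and $\cF_n=\cF_1^{\boxtimes n}$. So $Z=\Exp(\Phi\tau(z)p_1/E)$ in these degrees, which gives the first assertion. For $n>k$, Proposition \ref{prop:expansions} gives $\varphi_{>a}Y^{(n)}_{0,a}+\varphi_{\leq a}Y^{(n)}_{\infty,a}=0$ for all $a$.
\end{proof}

\begin{rem}
Once $W(V)$ is known, Proposition \ref{prop:expansions} also gives the equivariant characteristic numbers of the spaces $T_n$:
\begin{equation}\label{eq:fibre}
\chi\big(T_n,\cG_n\otimes\bL^a\big)=\frac{Y^{(n)}_{0,a}-Y^{(n)}_{\infty,a}}{\varphi(1)} .
\end{equation}
\end{rem}

\section{Generating series for equivariant characteristic classes}\label{sec:proofs}

It remains to pass from $K$-theory to delocalized homology, and to solve \eqref{eq:master} in the cases announced in the Introduction.

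\subsection{Classes of Lefschetz type}
The transformations $td_*(-;\sigma)$ commute with proper direct images and with cross products. Tensoring with a representation multiplies them by the trace of $\sigma$. We also use the localization formula of \cite{CMSSY}, restated in \cite{MS}: for a coherent sheaf $F$ on $X$ and an $r$-cycle $\sigma_r$,
\begin{equation}\label{eq:loc}
td_*(F^{\boxtimes r};\sigma_r)=\Psi_r\,td_*(F)\quad\text{in }H_*\big((X^r)^{\sigma_r}\big)=H_*(X).
\end{equation}

\begin{lem}\label{lem:lef}
Let $A_n\in(K(X)\otimes R(\Sigma_n))[[q]]$ for $n\geq1$, and write $\sum_nA_n=\sum_\mu w_\mu p_\mu$. Then $\sum_nt^n\,td_*^{\Sigma_n}$ takes $\Sym(\sum_n\Delta_*A_n)$ to the right-hand side of \eqref{eq:main}.
\end{lem}

\begin{proof}
If $\sigma$ cyclically permutes two or more direct summands of a sheaf, then their sum does not contribute to $td_*(-;\sigma)$. Indeed, this sum is unchanged by tensoring with a suitable nontrivial character of $\langle\sigma\rangle$. On the other hand, the $\sigma$-component of a product in $\mathbb H^\Sigma_*(X)$ is the sum of the cross products over the decompositions of $\{1,\dots,n\}$ into two $\sigma$-stable subsets. So $\sum_nt^ntd_*^{\Sigma_n}$ is a ring homomorphism, and both sides of the asserted formula take sums to products.

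We may therefore assume that $\sum A_n=F\otimes\rho$, where $F$ is a vector bundle times a monomial in $q$, and $\rho$ is a representation of some $\Sigma_c$. Then $\Sym(\Delta_*(F\otimes\rho))_n$ is a sum over the set partitions with blocks of size $c$. Only the $\sigma$-stable partitions contribute to $td_*(-;\sigma)$, and each contribution is a cross product over the $\sigma$-orbits of blocks. So the series is the exponential of the sum of the contributions with a single orbit.

Suppose $\sigma$ cyclically permutes $r$ blocks, one of which is $I$. The corresponding summand is the direct image of $F^{\boxtimes r}\otimes\rho^{\otimes r}$ under $X^r\to X^{rc}$. By \eqref{eq:loc}, it contributes $\tr(\sigma^r|_I;\rho)\cdot\Delta_*\Psi_rtd_*(F)$. Summing these traces over the partitions gives a class function on $\Sigma_{rc}$. It is induced from a function on $\Sigma_c\wr\Sigma_r$ supported over the $r$-cycles, so its Frobenius characteristic is
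$$\frac{(r-1)!\,c!^{\,r-1}}{r!\,c!^{\,r}}\sum_{g\in\Sigma_c}\tr(g|\rho)\,p_{r\cdot\mathrm{type}(g)}=\frac1r\,\psi_r(\rho).$$
The class function with characteristic $p_\nu$ equals the order of the centralizer on permutations of type $\nu$, and vanishes elsewhere. By the definition of $\fa_\nu$, the contributions with one orbit of $r$ blocks thus add up to $\frac1r\sum_\mu\fa_{r\mu}(\Psi_rtd_*(w_\mu))\,t^{r|\mu|}$.
\end{proof}

The next lemma shows that the classes \eqref{eq:F} account for all characteristic classes.

\begin{lem}\label{lem:span}
Let $\sigma$ be an automorphism of finite order of a smooth variety $M$, and let $\Omega_\zeta$ be the eigenbundles of $\Omega_M$ on $M^\sigma$. For every polynomial $P$ in the ranks and Chern classes of the $\Omega_\zeta$, there is a $\bC$-linear combination $\xi$ of tensor products of exterior powers of $\Omega_M$ with
$$td_*(\xi;\sigma)=P\cap[M^\sigma].$$
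The coefficients of $\xi$ depend only on $P$, on $\dim M$ and on the order of $\sigma$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the product, over all possible ranks of the $\Omega_\zeta$, of the polynomial rings in their Chern classes, truncated above $\dim M$. This algebra is generated by the $ch_j(\Omega_\zeta)$ with $j\geq0$. On a smooth variety, $td_*(\xi;\sigma)$ is the equivariant Chern character $ch_\sigma(\xi)$, multiplied by a universal unit of $\mathcal A$ and capped with $[M^\sigma]$, see \cite{BFQ}. Now
$$ch_\sigma(\psi_a\Omega_M)=\sum_{\zeta,j}\zeta^aa^j\,ch_j(\Omega_\zeta),$$
and the functions $a\mapsto\zeta^aa^j$ of $a\geq1$ are linearly independent. So the classes $ch_\sigma(\psi_a\Omega_M)$ generate $\mathcal A$. Each $\psi_a\Omega_M$ is a polynomial in exterior powers, and the lemma follows.
\end{proof}

\subsection{Proof of the main Theorem \ref{thm:main} and its applications}

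\begin{thm}\label{thm:K}
There is a unique $W\in\cL$ as in Theorem \ref{thm:main}, and $W=\alpha(W(V))$. With integer coefficients, in $\prod_nK^{\Sigma_n}(X^n)[[q]]$, we have
$$\sum_{n\geq0}\pi_{n*}\cF_n=\Sym\Big(\sum_{n\geq1}\Delta_*\,\alpha\big(W_n(V)|_{z=1}\big)\Big).$$
\end{thm}

\begin{proof}
Let $W_n$ be the part of $W$ of degree $n$. For $n\geq1$, the part of degree $n$ of $(E/\Phi)\Exp(W/E)$ is $W_n/\Phi+f_n$, where $f_n\in\cQ$ depends only on $W_1,\dots,W_{n-1}$. The projection $\Pi_\varphi$ is the identity on $\cL$. So \eqref{eq:master} reads
\begin{equation}\label{eq:rec}
W_n=-\Phi\cdot\Pi_\varphi(f_n)\qquad(n>k),
\end{equation}
which proves existence and uniqueness. The homomorphism $\alpha$ commutes with the Adams operations and with both Laurent expansions. Hence $W=\alpha(W(V))$ by Corollary \ref{cor:local}. The last formula follows from Propositions \ref{prop:exp} and \ref{prop:univ}.
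\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:lef} to the identity of Theorem \ref{thm:K}.
\end{proof}

\begin{example}
For $k=\tau=1$, the first step of \eqref{eq:rec} is
$$W_2=-\frac\Phi2\,\Pi_\varphi\Big(\frac\Phi E\,p_1^2+\frac E\Phi\,\psi_2\Big(\frac\Phi E\Big)p_2\Big).$$
Take $d=2$, $\theta=1$ and $\varphi=(-s)^{-1}$, so that $\cF_n=\omega_{X[n]}^{-1}$ and $\Phi=z^{-2}\omega_X^{-1}$. Then $\Pi_\varphi$ keeps the terms with $a\leq-2$ at $0$ and those with $a\geq-1$ at $\infty$. We find $W_2|_{z=1}=-\omega_X^{-2}(p_1^2+p_2)/2$. This agrees with $R\pi_{2*}\,\omega^{-1}_{X[2]}=\omega_{X^2}^{-1}\otimes\mathcal I_\Delta$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $A=E/\Phi+\tau(z)p_1\in\cL$. For $k=1$, the conditions on $W$ say that
$$\frac E\Phi\,\Exp\Big(\frac WE\Big)-A\ \in\ \ker\Pi_\varphi .$$
The extreme coefficients of $E$ are units. So we can write $W=u+Eg$, with $g\in\cL$ and with $u$ a combination of $1,z,\dots,z^{d-1}$. The series $U=\Exp(-u/E)$ expands in nonnegative powers of $z$ at $0$, and in nonpositive powers at $\infty$.

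For $\varphi=(-s)^m$, the kernel of $\Pi_\varphi$ consists of the $f$ with $f_{0,a}=0$ for $a<m$ and $f_{\infty,a}=0$ for $a\geq m$. It is therefore stable under multiplication by $U$, and we get $(E/\Phi)\Exp(g)-AU\in\ker\Pi_\varphi$. Since $\Exp(g)\in\cL$, this means
$$G=\Pi_\varphi(AU)=\frac E\Phi\,\Exp(g).$$
So $E$ divides $G$, and $\Exp(W/E)=\Exp(g)\Exp(u/E)$ has the stated form.

For uniqueness, let $u^{(n)}$ be the part of $u$ of degree $n$. The part of degree $n$ of $\Pi_\varphi(AU)$ is $-u^{(n)}/\Phi$ plus an expression in the lower parts of $u$. Divisibility by $E$ then determines $u^{(n)}$ modulo $E$, hence completely.
\end{proof}

\begin{rem}\label{rem:finite}
Let $k=1$ and $\varphi=\prod_{j=1}^N(1-q_js)$, and put $Y=(E/\Phi)\Exp(W/E)$. By \eqref{eq:Pi},
$$\Pi_\varphi(Y)-\Pi_1(Y)=\sum_{a=0}^{N-1}c_az^a,\qquad c_a=\frac{\varphi_{>a}}{\varphi(1)}\big(Y_{0,a}-Y_{\infty,a}\big)\in\cR .$$
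The proof above applies with $\Pi_1$ in place of $\Pi_\varphi$ and $A-\sum c_az^a$ in place of $A$. It gives $Y=G\Exp(u/E)$. So $W$ is determined by the $d+N$ unknowns $u_i,c_a\in\cR$, subject to the divisibility of $G$ by $E$ and to the $N$ equations defining the $c_a$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:hirz}]
In degree $n>k$, the equation for $v$ expresses $y^d(1-y)$ times the part of degree $n$ of $v$ in terms of its lower parts. That expression is divisible by $y^d$ and vanishes at $y=1$. So $v$ exists and is unique.

Take $\varphi=1-ys$ and $\theta=\tau=1$. We claim that $W=\Phi v$. If $t_1,\dots,t_d$ are the $K$-theoretic Chern roots of $\Omega_X$, then
$$\frac\Phi E=\prod_i\frac{1-yzt_i}{1-zt_i},\qquad\frac E\Phi\,\psi_r\Big(\frac\Phi E\Big)=\prod_i\frac{1+yzt_i+\dots+(yzt_i)^{r-1}}{1+zt_i+\dots+(zt_i)^{r-1}} .$$
So $Y=(E/\Phi)\big(\Exp(v\Phi/E)-1\big)$ is polynomial in $y$ in each degree, and it is regular at $z=0$ and at $z=\infty$. Its values there are $\Exp(v)-1$ and $y^{-d}(\Exp(y^dv)-1)$. Only the term $a=0$ survives in \eqref{eq:Pi}, and
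$$\Pi_\varphi(Y)=\frac{y^{-d}\big(\Exp(y^dv)-1\big)-y\big(\Exp(v)-1\big)}{1-y}.$$
This vanishes in degrees $>k$, which proves the claim. Hence $td_*(w_\mu)=v_\mu(y)\,T_{-y*}(X)$, and Theorem \ref{thm:main} gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
Push the identity of Theorem \ref{thm:K} forward to a point. For the second assertion take $\theta=\tau=1$ and $\varphi=\prod_{j=1}^N(1-q_js)$. The coefficients of the $w_\mu$ are associated to universal elements of $R(GL_d)_\bQ$. By the Riemann--Roch theorem, their Euler characteristics are universal combinations of the Chern numbers of $X$. Now apply Lemma \ref{lem:span} to $M=X[n]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:M0n}]
Take $X=V=\bC$, $k=1$, $\varphi=1$, $\theta=(-s)^m$ and $\tau=(-1)^m$, and forget the action of $H$. Then $E=1-z$ and $\Phi=(-z)^m$. The last factor of \eqref{eq:F} is $(-1)^{mn}\sgn^m$, so $\cG_n=(-1)^m\kappa^m\otimes\sgn^m$.

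The bundle $\kappa$ is ample \cite{KT}, and $\kappa^m=\omega(\partial T_n)\otimes\kappa^{m-1}$. So $\kappa^m$ has no higher cohomology, by the logarithmic Kodaira vanishing theorem \cite{EV}. Let $h$ be the left-hand side of the asserted formula, and put $Y=(E/\Phi)(\Exp(W/E)-1)$. By Proposition \ref{prop:expansions}, $Y$ is regular at $z=0$, with value $(-1)^mh$.

Let $u\in\cR$ be as in Theorem \ref{thm:finite}, and let $\sum_{a\geq0}U_az^a$ be the expansion of $U=\Exp(-u/(1-z))$ at $0$. Thus $U_0=\Exp(-u)$ and $U_a=-U_0\,\ell_a(u)$ for $a\geq1$; we set $U_{-1}=0$. Since $U$ tends to $1$ at $\infty$ and $m\geq2$,
$$(-1)^mG=\Pi_1\Big(\big((1-z)z^{-m}+p_1\big)U\Big)=p_1+\sum_{a=0}^{m-1}(U_a-U_{a-1})z^{a-m}.$$
This is divisible by $1-z$ exactly when $p_1+U_{m-1}=0$, which is the stated equation for $u$. Theorem \ref{thm:finite} also gives $YU=G-(E/\Phi)U$. Taking constant terms at $z=0$, we get
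$$h\,U_0=p_1-(U_m-U_{m-1})=-U_m .$$
Hence $h=\ell_m(u)$.

For $m=2$ the equation is $u=p_1\Exp(u)$, so $u$ is the cycle index series of rooted trees. Moreover $\ell_2(u)=u-\frac12(u^2-\psi_2u)$. By Otter's formula \cite[Section 4.1]{BLL}, this is the cycle index series of trees.
\end{proof}

\begin{rem}
Setting $p_1=t$ and $p_j=0$ for $j\geq2$ turns characters into exponential generating series of dimensions. It turns $\Exp$ into $\exp$, and $\ell_a(u)$ into the polynomial $\sum_{j\geq1}(-1)^{j-1}\binom{a-1}{j-1}u^j/j!$ of Laguerre type. For $n=2,3,4$, Corollary \ref{cor:M0n} gives the dimensions $1,3,16$ if $m=2$, and $1,4,31$ if $m=3$. These are the known values for a point, for $\bP^1$ and for the quintic del Pezzo surface. As $m\to\infty$, the rescaled polynomials $m\,\ell_m(u/m)$ tend to the Bessel series whose inverse gives the Weil--Petersson volumes in genus zero \cite{KMZ}.
\end{rem}

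\end{document}
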